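\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\overline{\mathcal K}}
\newcommand{\mb}{\overline{\mathcal M^{\mathbb R}}}
\newcommand{\dr}{D^{\mathbb R}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Moduli spaces of Klein surfaces and an explicit retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns Braun's theorem that the two modular operads of nodal Klein surfaces are homotopy equivalent to their suboperads of surfaces built from discs.

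We prove it by writing down a single deformation retraction, which stretches a surface across a canonical family of disjoint geodesic arcs. The same formula applies to both operads and to every topological type, and it commutes with gluing.
\end{abstract}

\maketitle

\section{Introduction}
A Klein surface is a surface with an atlas whose transition maps are analytic or anti-analytic. Gluing such surfaces at marked points of the boundary creates nodes, and the moduli spaces of the resulting nodal surfaces form modular operads in the sense of Getzler and Kapranov \cite{gk}. Braun \cite[Chapter 5]{braun} introduced two of these, $\kb$ and $\mb$, which differ in whether local orientations are recorded at the marked points and nodes. He proved that they are homotopy equivalent to the suboperads $D$ and $\dr$ of surfaces whose irreducible components are all discs. This is the source of the M\"obius graph and dianalytic ribbon graph complexes computing their homology.

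Braun's proof follows, and relies on, that of Costello \cite{costello} for oriented surfaces. The boundary of an unmarked hyperbolic surface is pushed inwards until it first touches itself, which retracts the moduli space onto its singular locus. Marked points are then restored using forgetful fibrations, with the annulus and the M\"obius strip treated separately. An induction through the singular strata, using a simplicial resolution, finishes the argument. Giansiracusa \cite[Theorem C]{gian} gave a different proof for a model of $\kb$ made from mapping class groups, using homotopy colimits and the contractibility of the arc complex.

We will instead move each surface directly to a union of discs. There is no induction over moduli spaces, no forgetful map and no exceptional case. We do not use the oriented theorem, arc complexes or any cell decomposition of Teichm\"uller space. What we quote is elementary hyperbolic geometry, including the collar lemma, and the usual description of convergence of stable surfaces.

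The ingredients have predecessors. Like Costello we use the distance to the boundary. Our arcs are among those dual to the spine of Bowditch and Epstein \cite{be} (see Mondello \cite{mon11} for geodesic boundary) and are defined in the same way as the edges of the Gabriel graph of a planar point set \cite{gs}. Lemmas \ref{lem:disjoint} and \ref{lem:span} adapt the familiar arguments that this graph is planar and connected. The stretching is a form of grafting; see Fortier Bourque \cite{fb} for its behaviour at infinity. Biringer, Lazarovich and Leitner \cite[Section 6]{bll} have used grafting to retract a neighbourhood of the end of a moduli space onto its boundary. Our contribution is a choice of arcs and weights for which grafting reaches $D$ in one step.

\subsection{Outline and main results}
Section \ref{sec:prelim} fixes notation and recalls the standard facts we need. Section \ref{sec:bridges} introduces the arcs. In Section \ref{sec:retraction} we define the retraction, check that it is continuous and obtain the following.

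\begin{theorem*}\mbox{}
\begin{itemize}
\item There is a strong deformation retraction of $\kb$ onto $D$ through maps of extended topological modular operads.
\item There is a strong deformation retraction of $\mb$ onto $\dr$ through maps of extended topological modular operads.
\end{itemize}
\end{theorem*}

These are homotopies of orbispaces. In particular both inclusions are homotopy equivalences of operads, which is Braun's theorem, and here the inverses and the homotopies respect the operad structure too. For completeness Section \ref{sec:chains} deduces the chain level form of his theorem.

\begin{corollary*}
Let $a$ be the operation reversing the orientation of a marked point. Then $C_*(D)\simeq C_*(\kb)$ and $C_*(D)/(a=1)\simeq C_*(\mb)$ as extended dg modular operads over $\Q$.
\end{corollary*}

\subsection{Informal discussion}
A nodal surface $X$ is built from discs exactly when $H_1(X,\partial X;\Z_2)=0$, and pinching an arc to a node kills its class in this group. So we look for disjoint arcs which span the group.

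Call a geodesic arc a bridge if its two halves are the only shortest paths from its midpoint to the boundary. Bridges are disjoint because shortest paths do not cross. They span because any other arc can be split at its midpoint into two shorter ones. As $X$ varies bridges appear and disappear, so we cannot simply pinch them all. We pinch each by an amount which tends to zero as it disappears, normalised so that the bridges pinched completely still span.

\section{Preliminaries on Klein surfaces}\label{sec:prelim}
In this section we recall the moduli spaces of \cite[Chapter 5]{braun} and some standard geometry.

\subsection{Nodal surfaces and their operads}
By a \emph{surface} $X$ we mean a connected space obtained from finitely many compact Klein surfaces with non-empty boundary, its \emph{irreducible components}, by identifying pairs of boundary points to form \emph{nodes}. It carries $n\geq 0$ further labelled \emph{marked points} on the boundary, and we require it to be stable, that is, to have finitely many automorphisms. The boundary $\partial X$ includes the nodes and marked points, and $X^\circ$ denotes the complement of these points in $X$.

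The moduli spaces of such surfaces form the modular operad $\mb$, in which compositions and contractions glue marked points into nodes. Via the complex double they are moduli spaces of stable real curves with non-empty real locus whose marked points, nodes and branches at nodes are all real.

For $\kb$ a surface is also given a local orientation at each marked point and a matching of the local orientations of the two branches at each node. The unstable term $\kb((0,2))=\Z_2$ acts by reversing the orientation of a marked point.

The suboperads $D\subset\kb$ and $\dr\subset\mb$ consist of the unstable terms and the surfaces whose irreducible components are all discs. Everything below applies to both kinds of surface.

A \emph{collapse} $\kappa\colon X'\to X$ (a strong deformation in \cite{braun}) contracts some disjoint properly embedded compact intervals in $X'^\circ$ to nodes, is a diffeomorphism elsewhere and preserves marked points. For $\kb$ it must also preserve the orientation data, the matching at a new node being given by orienting a neighbourhood of the interval. Set
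\[V(X)=H_1(X,\partial X;\Z_2).\]

\begin{lemma}\label{lem:V}\mbox{}
\begin{enumerate}
\item $V(X)$ is the direct sum of the groups $V(Y)$ over the irreducible components $Y$ of $X$. It vanishes if and only if they are all discs.
\item A collapse $X'\to X$ induces a surjection $V(X')\to V(X)$ whose kernel is spanned by the contracted intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X/\partial X$ is the wedge of the spaces $Y/\partial Y$, and $V(Y)\cong H^1(Y;\Z_2)$ by duality. This gives (1). If $A$ is the union of the contracted intervals then $V(X)=H_1(X',\partial X'\cup A;\Z_2)$, so (2) follows from the exact sequence of the triple $(X',\partial X'\cup A,\partial X')$.
\end{proof}

\subsection{Hyperbolic geometry}
Uniformising the complex double gives $X^\circ$ a canonical complete hyperbolic metric of finite area with geodesic boundary. Its ends are \emph{spikes}, that is, halves of standard cusp neighbourhoods in the double. The universal cover of a component of $X^\circ$ is a convex region of the hyperbolic plane bounded by a locally finite family of at least three lines.

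An \emph{arc} is an unoriented geodesic segment in $X^\circ$ meeting the boundary orthogonally at both ends. It need not be simple. We write $\ell(\alpha)$ for its length. A \emph{ray} from an interior point $p$ is a geodesic segment starting at $p$ and ending orthogonally on the boundary. Rays from $p$ correspond to boundary lines of the universal cover, so we can list their lengths with multiplicity as
\[d_1(p)\leq d_2(p)\leq d_3(p)\leq\cdots.\]
Every shortest path from $p$ to the boundary is a ray. We will use three standard facts.

\begin{itemize}
\item[(H1)] There are finitely many arcs of length below any given bound, since arcs double to closed geodesics.
\item[(H2)] A path in $X^\circ$ with ends on the boundary and non-zero class in $V(X)$ is homologous to an arc, which is strictly shorter if the path has a corner. Indeed, a lift of the path joins two boundary lines. If they were equal or asymptotic the path could be shrunk into the boundary or into a spike and its class would vanish. So we may take their common perpendicular.
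\item[(H3)] A simple arc of length $\ell$ is the locus $y=0$ in an embedded \emph{collar}
\[0\leq x\leq\ell,\qquad |y|<c(\ell)=\log\coth(\ell/2),\]
with metric $\cosh^2y\,dx^2+dy^2$. Collars of disjoint simple arcs are disjoint from each other and from the spikes. This is the collar lemma \cite[Theorems 4.1.1 and 4.4.6]{buser} applied to the double. Note that $c(\ell)>e^{-\ell}$ and that $c(\ell)\to\infty$ as $\ell\to0$.
\end{itemize}

\subsection{Convergence of surfaces}
Near $X$ the moduli space is the orbispace $U_X/\operatorname{Aut}(X)$. The chart $U_X$ consists of nearby surfaces $X'$ with an isotopy class of collapses $X'\to X$, and is topologised by the Fenchel--Nielsen coordinates of the doubles; see \cite{liu} and \cite[Section 5.4]{braun}. Given collapses $\kappa_i\colon X_i\to X$ we write $X_i\to X$ for convergence in this chart. We need the usual translation of this into convergence of metrics.

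\begin{proposition}\label{prop:conv}
Let $\kappa_i\colon X_i\to X$ be collapses.
\begin{enumerate}
\item If the dilatation of $\kappa_i^{-1}$ tends to $1$ uniformly on compact subsets of $X^\circ$ then $X_i\to X$.
\item Suppose $X_i\to X$ and let $A$ be a family of disjoint simple arcs of $X$. After isotopies of the $\kappa_i$ the following hold.
\begin{itemize}
\item The contracted intervals are arcs, called \emph{necks}, whose lengths tend to $0$, and $\kappa_i^{-1}(\alpha)$ is an arc for each $\alpha\in A$.
\item The hyperbolic metrics of the $X_i^\circ$, transported by $\kappa_i$, converge to that of $X^\circ$ smoothly on compact sets.
\item The complement in $X_i^\circ$ of the spikes and the collars of the necks is mapped into a compact subset of $X^\circ$ independent of $i$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the implication (5)$\Rightarrow$(1) of \cite[Theorem 6.1]{mon09}, applied to the doubles.

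For (2) we recall the construction. Extend $A$ to a maximal family of disjoint simple arcs. This cuts $X^\circ$ into right-angled hexagons, a spike counting as a side of length zero, and their doubles form a pants decomposition. Convergence of the Fenchel--Nielsen coordinates says that $X_i^\circ$, cut along its necks, is glued in the same pattern from hexagons whose three alternate side lengths converge. These lengths determine a hexagon continuously. So the hexagons may be placed in the hyperbolic plane so as to converge, the collars of the necks converging to spikes.

Near each cutting arc of $X$ define $\kappa_i^{-1}$ by rescaling the collar coordinate $x$. In each hexagon these maps converge smoothly to the identity. They therefore extend to maps of the hexagons which respect the sides and converge smoothly to the identity on compact sets. Gluing gives the required collapses.
\end{proof}

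\section{Bridges}\label{sec:bridges}
In this section we find the arcs to be pinched and decide how far to pinch each one.

\begin{definition}
The \emph{weight} of an arc $\alpha$ with midpoint $m$ is
\[w(\alpha)=d_3(m)-\tfrac12\ell(\alpha).\]
A \emph{bridge} is an arc of positive weight.
\end{definition}

The two halves of $\alpha$ are rays from $m$. So $\alpha$ is a bridge if and only if every other ray from $m$ is strictly longer than they are.

\begin{lemma}\label{lem:disjoint}
Bridges are simple and pairwise disjoint. In particular there are finitely many of them.
\end{lemma}

\begin{proof}
Suppose a bridge with midpoint $m$ passes through an interior point $p$. Follow it from $m$ to $p$ and continue along any shortest path $\rho$ from $p$ to the boundary. The result is a shortest path from $m$ to the boundary, so it is a half of the bridge. Thus the bridge is tangent to $\rho$ at $p$. At a boundary point a bridge is normal to the boundary. In either case the point determines the tangent line of any branch of a bridge through it, and a geodesic is determined by one tangent line.

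Finiteness follows since the bridges double to disjoint simple closed geodesics.
\end{proof}

\begin{lemma}\label{lem:span}
The classes of the bridges span $V(X)$.
\end{lemma}

\begin{proof}
Let $W$ be their span and suppose $W\neq V(X)$. By (H2) arcs span $V(X)$, so by (H1) there is a shortest arc $\alpha$ with $[\alpha]\notin W$. It is not a bridge, so there is a third ray $\rho$ from its midpoint of length at most $\ell(\alpha)/2$. Joining $\rho$ to each half of $\alpha$ gives two paths, each with a corner and of length at most $\ell(\alpha)$, whose classes add up to $[\alpha]$. One of these classes is not in $W$. By (H2) it is represented by an arc shorter than $\alpha$, a contradiction.
\end{proof}

\begin{definition}
For $r>0$ let $V_r(X)\subset V(X)$ be the span of the bridges of weight at least $r$. For a bridge $\alpha$ set
\[M(\alpha)=\sup\{r:[\alpha]\in V_r(X)\}\in[w(\alpha),\infty],\qquad \theta(\alpha)=\frac{w(\alpha)}{M(\alpha)}\in[0,1].\]
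\end{definition}

\begin{lemma}\label{lem:theta}
The bridges with $\theta=1$ span $V(X)$. If $V(X)=0$ then $\theta=0$ on every bridge.
\end{lemma}

\begin{proof}
If $\theta(\alpha)<1$ then $[\alpha]$ lies in the span of strictly heavier bridges. So we can discard such bridges one at a time, lightest first, without changing the span, which is $V(X)$ by Lemma \ref{lem:span}. If $V(X)=0$ then $M(\alpha)=\infty$ for every $\alpha$.
\end{proof}

\section{The deformation retraction}\label{sec:retraction}
We can now write down the homotopy. Fix a smooth even function $\chi\colon\mathbb R\to[0,1]$ with support in $(-1,1)$ and $\chi^{-1}(1)=\{0\}$.

\begin{definition}
Let $X$ be a surface and $t\in[0,1]$. On the collar of each bridge $\alpha$ replace the hyperbolic metric by
\begin{equation}\label{eq:metric}
\cosh^2y\,dx^2+\frac{dy^2}{f_\alpha(y)^2},\qquad f_\alpha(y)=1-t\,\theta(\alpha)\,\chi\bigl(e^{\ell(\alpha)}y\bigr),
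\end{equation}
and contract $\alpha$ to a point if $t\theta(\alpha)=1$. The result, with the conformal structure of the new metric, is $\Phi_t(X)$.
\end{definition}

Let us check that this is a surface. By Lemma \ref{lem:disjoint} and (H3) the modifications have compact support in disjoint collars. A conformal coordinate for \eqref{eq:metric} is
\[z=x+i\int\frac{dy}{f_\alpha(y)\cosh y}.\]
If $t\theta(\alpha)<1$ then $f_\alpha>0$ and the collar is still a rectangle. If $t\theta(\alpha)=1$ then $f_\alpha$ vanishes only at $y=0$, where the integral diverges on both sides. Each side of the collar is then a half-infinite strip, conformally a half-disc with its centre removed. Contracting $\alpha$ joins the two centres in a node. For $\kb$ we match the local orientations there by orienting the collar.

The contracted arcs double to distinct disjoint simple closed geodesics, so $\Phi_t(X)$ is stable. It has the topological type of $X$, since $X\to\Phi_t(X)$ is a collapse. As $\chi$ is even, \eqref{eq:metric} does not depend on the directions of $x$ and $y$, so $\Phi_t$ is functorial for isomorphisms.

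\begin{proposition}\label{prop:cts}
The map $(X,t)\mapsto\Phi_t(X)$ is a continuous map of orbispaces.
\end{proposition}

\begin{proof}
Let $X_i\to X$ and $t_i\to t$. Choose collapses $\kappa_i$ as in Proposition \ref{prop:conv}(2), with $A$ the set of bridges of $X$, and use them to regard $X^\circ$ as a subset of $X_i^\circ$. For $\alpha\in A$ put $\alpha_i=\kappa_i^{-1}(\alpha)$. Call a bridge of $X_i$ \emph{stray} if it is neither a neck nor one of the $\alpha_i$.

\smallskip
\emph{Step 1: $w(\alpha_i)\to w(\alpha)$, the weights of the necks tend to $\infty$, and the weights of the stray bridges tend to $0$.}

Suppose $p_i\to p$ in the interior of $X^\circ$. Since $X^\circ$ is complete, rays of $X_i$ from $p_i$ of bounded length stay in a compact subset of $X^\circ$, so they subconverge to rays from $p$. Conversely, for large $i$ there is exactly one ray from $p_i$ near each ray from $p$. This follows from the inverse function theorem, because in negative curvature the normal exponential map of a geodesic is a local diffeomorphism. Hence $d_3(p_i)\to d_3(p)$. So weights converge whenever arcs do, and in particular $w(\alpha_i)\to w(\alpha)$.

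A ray from the midpoint of a neck which stays in its collar is one of the two halves of the neck, since there is only one perpendicular from a point to a line. So a neck of length $\ell$ has weight at least $c(\ell)-\ell/2$, which tends to $\infty$. Thus for large $i$ the necks and the $\alpha_i$ are bridges.

Now let $\beta_i$ be stray bridges, for infinitely many $i$. By Lemma \ref{lem:disjoint} and (H3) they avoid the spikes and the collars of the necks and of the $\alpha_i$. They therefore lie in a fixed compact subset of $X^\circ$. Their lengths are bounded, since $\ell(\beta_i)/2$ is the distance from the midpoint to the boundary. So any subsequence has a further subsequence converging to an arc $\beta$ of $X$. This arc avoids every $\alpha\in A$, so it is not a bridge. Along this subsequence $0<w(\beta_i)\to w(\beta)\leq0$. Hence $w(\beta_i)\to0$.

\smallskip
\emph{Step 2: $\theta(\alpha_i)\to\theta(\alpha)$, and $\theta$ tends to $0$ on the stray bridges.}

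Fix $r>0$ which is not the weight of a bridge of $X$. By Step 1, for large $i$ the bridges of $X_i$ of weight at least $r$ are the necks and the $\alpha_i$ with $w(\alpha)>r$. By Lemma \ref{lem:V}(2) this gives
\[V_r(X_i)=(\kappa_{i*})^{-1}V_r(X).\]
So for large $i$ we have $[\alpha_i]\in V_r(X_i)$ if and only if $[\alpha]\in V_r(X)$. It follows that $M(\alpha_i)\to M(\alpha)$ in $(0,\infty]$, and so $\theta(\alpha_i)\to\theta(\alpha)$.

Next take $r$ smaller than the weight of every bridge of $X$. Then $V_r(X)=V(X)$ by Lemma \ref{lem:span}, so $V_r(X_i)=V(X_i)$ for large $i$. Hence stray bridges satisfy $\theta(\beta_i)\leq w(\beta_i)/r\to0$.

\smallskip
\emph{Step 3: $\Phi_{t_i}(X_i)\to\Phi_t(X)$.}

By Step 2, for large $i$ every arc contracted in forming $\Phi_{t_i}(X_i)$ is a neck or an $\alpha_i$ with $t\theta(\alpha)=1$. So $\kappa_i$ descends to a collapse $\Phi_{t_i}(X_i)\to\Phi_t(X)$. Let $K$ be a compact subset of $\Phi_t(X)^\circ\subset X^\circ$ and consider the three kinds of modification \eqref{eq:metric} on $K$.
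\begin{itemize}
\item Those at necks are supported within distance $1$ of the necks, so they eventually miss $K$.
\item The one at $\alpha_i$ converges uniformly on $K$ to the one at $\alpha$. Indeed the collar coordinates, the length and $t_i\theta(\alpha_i)$ all converge, and $f_\alpha$ is bounded away from zero on $K$.
\item The one at a stray bridge $\beta_i$ multiplies lengths by a factor between $1$ and $(1-\theta(\beta_i))^{-1}$, which tends to $1$.
\end{itemize}
So the new metrics converge uniformly on $K$, and Proposition \ref{prop:conv}(1) gives convergence in the chart $U_{\Phi_t(X)}$.

\smallskip
Since the sequence was arbitrary, descending collapses lifts $\Phi$ to a map from a neighbourhood of $(X,t)$ in $U_X\times[0,1]$ to $U_{\Phi_t(X)}$, and this lift is continuous at $(X,t)$. Descent commutes with isomorphisms and with composition of collapses, that is, with changes of chart. So the lifts are continuous everywhere and define a map of orbispaces.
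\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
The maps $\Phi_t$, extended by the identity on the unstable terms, are strong deformation retractions of $\kb$ onto $D$ and of $\mb$ onto $\dr$ through maps of extended topological modular operads.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cts}, $\Phi$ is a homotopy, and $\Phi_0$ is the identity. At $t=1$ we contract the bridges with $\theta=1$. These span $V(X)$ by Lemma \ref{lem:theta}, so by Lemma \ref{lem:V} we have $V(\Phi_1(X))=0$ and $\Phi_1(X)$ is built from discs. If $X$ is already built from discs then $V(X)=0$, so $\theta=0$ and $\Phi_t(X)=X$ for all $t$.

The bridges and their weights are defined separately on each component of $X^\circ$. The same is true of $\theta$, because $V_r(X)$ splits along the direct sum in Lemma \ref{lem:V}(1). Gluing, relabelling or reorienting marked points does not change these components. So $\Phi_t$ commutes with all the operad structure maps.
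\end{proof}

\begin{remark}
An orientation of $X$ induces one of $\Phi_t(X)$. The same argument therefore proves Costello's theorem \cite{costello} for Riemann surfaces with marked points on the boundary.
\end{remark}

\section{Chain complexes}\label{sec:chains}
We finish with the passage to chains, which is as in \cite[Section 5.5]{braun}. Write $S_*$ for rational singular chains on the underlying spaces, with the shuffle product.

For $n\geq3$ the space $D((0,n))$ is a disjoint union of compactified moduli spaces of discs with $n$ cyclically ordered boundary points. These are associahedra, and in particular balls. Let $E(n)$ be the span of their oriented top cells. Fixing the way in which discs are glued divides $D$ and $\dr$ into orbi-cells, each a product of open associahedra modulo a finite group. We take $C_*$ to mean rational cellular chains on $D$ and $\dr$, and $S_*$ on $\kb$ and $\mb$.

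\begin{corollary}
Let $a\in C_*(D)((0,2))=\Q[\Z_2]$ be the generator of $\Z_2$. There are quasi-isomorphisms $C_*(D)\to C_*(\kb)$ and $C_*(D)/(a=1)\to C_*(\mb)$ of extended dg modular operads.
\end{corollary}

\begin{proof}
By the description of the cells, and ignoring differentials, $C_*(D)$ is freely generated over $\Q[\Z_2]$ by the $E(n)$. Likewise $C_*(\dr)$ is freely generated by their coinvariants under the groups $\Z_2^n$ reorienting the marked points. So the forgetful map $D\to\dr$ induces an isomorphism $C_*(D)/(a=1)\cong C_*(\dr)$.

Define a map of operads $\phi\colon C_*(D)\to S_*(D)$ on the $E(n)$ in order of increasing $n$. For $n=3$ the cells are points and are sent to themselves. For a top cell $e$ with $n>3$, the chain $\phi(\partial e)$ is already defined and is a fundamental cycle of the boundary of the associahedron. Let $\phi(e)$ be a chain in the associahedron with this boundary, and average over $\Z_2^n\rtimes S_n$ to make the choice equivariant.

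The composite $C_*(D)\to S_*(D)\to S_*(\dr)$ sends $a$ to $1$, so it descends to $C_*(\dr)$. This map and $\phi$ both send each cell to a chain representing its fundamental class. They are therefore quasi-isomorphisms, by the skeletal filtration. Finally $S_*(D)\to S_*(\kb)$ and $S_*(\dr)\to S_*(\mb)$ are quasi-isomorphisms by Theorem \ref{thm:main}.
\end{proof}

\end{document}
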